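\documentclass[aps,pra,twocolumn,10pt,amsmath,amssymb,floatfix]{revtex4-1}
\usepackage{bm}
\renewcommand{\vec}[1]{\bm{#1}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\av}[1]{\langle#1\rangle}
\newcommand{\ez}{\hat{\vec z}}
\newcommand{\ML}{\vec M^{\mathrm L}}
\newcommand{\Mp}{M^{\mathrm L}_+}
\newcommand{\sig}{\mathcal S}
\newcommand{\str}{\mathcal L}
\newcommand{\app}{\mathrm{app}}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\Ki}{Ki}
\DeclareMathOperator{\sgn}{sgn}
\let\Re\relax\DeclareMathOperator{\Re}{Re}

\begin{document}

\title{Universal saturation of the Leggett-Rice parameter in a trapped Fermi gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Spin-echo experiments on trapped Fermi gases determine the transverse diffusivity and the Leggett-Rice parameter $\gamma$ by fitting the cloud-averaged magnetization to the solution for a homogeneous gas. The saturation of these apparent values at weak coupling has been attributed to the finite cloud size and the long mean free path. I solve the nonlinear, three-dimensional spin kinetic equation for a cloud much larger than the spin helix, at any tipping angle $\theta$ and with an error bound, and find that $\gamma$ saturates even when both effects are absent. The cause is dephasing by the position-dependent spin stiffness. Read at contrast $1/e$, the apparent $\abs\gamma$ tends to $\phi_*/\abs{\cos\theta}$, where $\phi_*$ depends only on $T/T_F$; it equals $1.9$ in the classical gas and $9.5$ at $T=0$. The apparent diffusivity grows as $1/\abs a$ instead of $1/a^2$ for small scattering length $a$, and in the classical unitary gas it is $3.6$ times the central value. An inversion formula recovers the homogeneous coefficients.
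\end{abstract}
\maketitle

\section{Introduction}

A spin helix in a polarized quantum gas decays by transverse diffusion, while exchange scattering makes the spin current precess \cite{leggett}. A spin echo measures both processes at once. A field gradient $\alpha$ winds the helix, a $\pi$ pulse reverses the winding, and the transverse magnetization is recorded at the echo time $t_e$. In a homogeneous, fully polarized gas tipped by a small angle, it is reduced by the factor
\begin{align}
\label{eq:hom}
\exp\Bigl(-\frac{D_0\,b}{1-i\gamma}\Bigr),\qquad b=\frac{\alpha^2t_e^3}{12},
\end{align}
where $D_0$ is the bare transverse diffusivity and $\gamma$ the Leggett-Rice parameter. Experiments with trapped $^{40}$K atoms fit this solution, or its extension to finite tipping angle, to the signal of the whole cloud \cite{trotzky,luciuk}. For small scattering length $a$, kinetic theory gives $\gamma\propto1/a$ and $D_0\propto1/a^2$ \cite{jeon}, but the fitted values level off \cite{trotzky}.

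Enss \cite{enss} reproduced this saturation by solving the equations for the magnetization and the spin current numerically along the gradient axis. He concluded that the homogeneous coefficients are recovered when the cloud radius, the helix pitch, and the mean free path satisfy $R_{\rm TF}\gg\ell_{\rm helix}>\ell_{\rm mfp}$, and that they saturate for longer mean free paths. Later work on transverse transport relies on this conclusion \cite{luciuk,review}. Analytical results exist for a finite box \cite{buu}, for weak field inhomogeneities in a trap \cite{ragan}, for the trapped ideal gas \cite{xu2015,koller}, and for a trapped gas with a constant relaxation time and no spin rotation \cite{xu2016}. For longitudinal diffusion, the dilute outer corona of the cloud is known to change the result substantially \cite{bruun,schaefer}.

Here I obtain the echo of a large trapped cloud analytically from the phase-space kinetic equation, without a moment closure or a reduction to one dimension. The signal converges to the density-weighted average of local Leggett solutions, even though the corona is collisionless. This average is in general not of the homogeneous form. At weak coupling each volume element keeps its full polarization but precesses at its own rate, and the resulting dephasing imitates Leggett-Rice decay with a finite $\gamma$. The saturation value is therefore independent of the coupling, the gradient, and the trap geometry, and it follows from the equation of state of the ideal Fermi gas. In particular, $R_{\rm TF}\gg\ell_{\rm helix}\gg\ell_{\rm mfp}$ is not sufficient for the apparent coefficients to equal the microscopic ones.

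Section~\ref{sec:kin} sets up the kinetic equation and its two small parameters, and Sec.~\ref{sec:sol} derives the solution with error bounds. The apparent coefficients are evaluated in Sec.~\ref{sec:res}, and the range of validity is discussed in Sec.~\ref{sec:con}.

\section{Kinetic theory}
\label{sec:kin}

Consider $N$ fermions in the potential $V=\frac m2\sum_j\omega_j^2x_j^2$. Let $f(\vec x,\vec v)$ be the equilibrium distribution of the fully polarized gas at inverse temperature $\beta$ and chemical potential $\mu$, with density $n(\vec x)$ and pressure $P(\vec x)$. I use two averages,
\begin{align}
\av g=\frac{\int d^3v\,fg}{\int d^3v\,f},\qquad
\overline g=\frac1N\int d^3x\,n\,g,
\end{align}
and mark values at the trap center by a subscript $c$.

Write the spin distribution as $f\vec s$, so that the local polarization is $\vec M=\av{\vec s}$. With a relaxation time $\tau(\vec x)$, the Landau-Silin equation \cite{silin} becomes
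\begin{multline}
\label{eq:kin}
\partial_t\vec s+\sum_j\bigl(v_j\partial_{x_j}-\omega_j^2x_j\partial_{v_j}\bigr)\vec s\\
+\bigl[\alpha(t)x_3\ez+\Omega\vec M\bigr]\times\vec s=-\frac{\vec s-\vec M}{\tau}.
\end{multline}
The exchange frequency is $\Omega(\vec x)=Wn/\hbar$, with $W=4\pi\hbar^2a/m$ at weak coupling. As in Ref.~\cite{enss}, the density and the coefficients are held fixed in time, and the forces that the gradient and the mean field exert on the orbital motion are omitted. Taking the first two moments of Eq.~\eqref{eq:kin} and closing them in local equilibrium gives the equations of that reference for a polarized gas, with
\begin{align}
D_0=\av{v_3^2}\,\tau=\frac{P\tau}{mn},\qquad\gamma=-\Omega\tau .
\end{align}

I assume that $\Omega$ and $1/\tau$ are bounded, that they are smooth inside the cloud, and that $1/\tau>0$ there. Both may vanish toward the edge. Streaming and precession conserve $\abs{\vec s}$ and collisions form convex combinations, so the solution obeys $\abs{\vec s}\le1$ everywhere.

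\subsection{Spin echo and apparent coefficients}

The initial state is $\vec s=(\sin\theta,0,\cos\theta)$ with $0<\theta<\pi$, and the $\pi$ pulse is represented by reversing the sign of $\alpha$ at $t_e/2$. With $M_+=M_x+iM_y$, the measured signal is
\begin{align}
\sig(t_e)=\overline{M_+}/\sin\theta=\abs\sig\,e^{i\phi},
\end{align}
where $\phi$ is followed continuously from $t_e=0$.

In a homogeneous gas Leggett's solution $\ML$ has $M^{\rm L}_z=\cos\theta$ and obeys \cite{leggett}
\begin{align}
\label{eq:legode}
\frac{\partial\Mp}{\partial b}=-D_0\,\frac{1+i\gamma\cos\theta}{1+\gamma^2\abs{\ML}^2}\,\Mp .
\end{align}
For $\Mp=\rho\,e^{i\phi}\sin\theta$ this integrates to
\begin{align}
\label{eq:legamp}
D_0b&=-(1+\gamma^2\cos^2\theta)\ln\rho+\tfrac12\gamma^2(1-\rho^2)\sin^2\theta,\\
\label{eq:legphase}
\phi&=\gamma\cos\theta\,\ln\rho,
\end{align}
which is the implicit form of the Lambert-function solution of Ref.~\cite{trotzky}.

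The apparent coefficients $\gamma_\app$ and $D_\app$ result from inserting the amplitude $\rho=\abs\sig$ and the phase of the trapped signal into Eqs.~\eqref{eq:legamp} and \eqref{eq:legphase}. Experiments fit a range of contrasts. To obtain definite numbers, I read them at the first time when $\abs\sig=1/e$. Wherever $\gamma_\app$ is discussed, $\theta\ne\pi/2$.

\subsection{Small parameters}

The velocity $v_c=\av{v_3^2}_c^{1/2}$ and the rate $\nu_c=(\Omega_c^2+\tau_c^{-2})^{1/2}$ define the time scale $t_0=[\nu_c/(\alpha v_c)^2]^{1/3}$ and the helix wave number $k_0=\alpha t_0$. Two dimensionless parameters remain,
\begin{align}
\label{eq:small}
\epsilon=\Bigl(\frac{\alpha v_c}{\nu_c^2}\Bigr)^{1/3},\qquad
\delta=\frac{\omega_{\max}}{(\alpha v_c\nu_c)^{1/3}},
\end{align}
with $\omega_{\max}$ the largest trap frequency. Here $\epsilon=k_0v_c/\nu_c$ compares the length $v_c/\nu_c\le v_c\tau_c$ with the helix pitch, and $\delta=\omega_{\max}/k_0v_c$ compares the pitch with the smallest cloud radius. Both are small when $R_{\rm TF}\gg\ell_{\rm helix}\gg\ell_{\rm mfp}$.

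Now pass to the frame that winds with the helix, $s_+\to e^{-ik(t)x_3}s_+$ with $k(t)=\alpha\min(t,t_e-t)$. It coincides with the original frame at $t=0$ and $t=t_e$. Measuring $t$ in units of $t_0$, $v_j$ in units of $v_c$, and $x_j$ in units of $v_c/\omega_j$ gives
\begin{multline}
\label{eq:scaled}
\partial_t\vec s+\frac\delta\epsilon\str\vec s-\frac\kappa\epsilon v_3\,\ez\times\vec s\\
+\frac1{\epsilon^2}\bigl[w\vec M\times\vec s+r(\vec s-\vec M)\bigr]=0 .
\end{multline}
Here $\kappa=k/k_0$, $w=\Omega/\nu_c$, $r=1/\nu_c\tau$, and
\begin{align}
\str=\sum_j\frac{\omega_j}{\omega_{\max}}\bigl(v_j\partial_{x_j}-x_j\partial_{v_j}\bigr).
\end{align}
Since $\str f=0$, the operator $\str$ is antisymmetric with respect to the weight $f$.

\section{Analytical solution for a large cloud}
\label{sec:sol}

The method is the standard one for diffusion limits of kinetic equations: construct a trial solution and bound the deviation by an energy estimate \cite{bardos,possanner}. Two features need attention here. The precession term is nonlinear and singular as $\epsilon\to0$, and no gradient expansion is possible in the corona.

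Throughout this section $\beta\mu$ is fixed (or $T=0$), $\epsilon,\delta\le1$, and $t_e/t_0$ lies in a bounded interval. Let $\eta(\vec x)$ be any smooth function of the scaled position, with $0\le\eta\le1$ and compact support inside the cloud. Constants $C$ may depend on $\eta$ but not on $\epsilon$ or $\delta$.

\subsection{Arbitrary tipping angle}
\label{sec:nonlin}

Let $\ML(\vec x,t)$ solve Eq.~\eqref{eq:legode} with the local values $D_0(\vec x)$ and $\gamma(\vec x)$, where $b=\int_0^tk^2dt'$ in physical units. At the echo time $b$ takes the value in Eq.~\eqref{eq:hom}. For fixed $\theta$ and fixed profiles $w$ and $r$, I show that
\begin{align}
\label{eq:bound1}
\Bigl|\sig-\frac{\overline{\Mp}}{\sin\theta}\Bigr|
\le C(\epsilon+\delta)+\frac{2\,(1-\overline{\eta^2})}{\sin\theta}.
\end{align}
The last term can be made arbitrarily small by the choice of $\eta$. Hence
\begin{align}
\label{eq:lda}
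\sig\to\overline{\Mp}/\sin\theta\qquad(\epsilon,\delta\to0),
\end{align}
uniformly in $t_e/t_0$ and for any ratio $\delta/\epsilon$.

As the trial solution take $\tilde{\vec s}=\ML+\epsilon v_3\vec j$, where $\vec j(\vec x,t)$ solves
\begin{align}
\label{eq:jdef}
r\vec j+w\ML\times\vec j=\kappa\,\ez\times\ML .
\end{align}
Because the right-hand side is perpendicular to $\ML$,
\begin{align}
\vec j=\kappa\,\frac{r\,\ez\times\ML-w\,\ML\times(\ez\times\ML)}{r^2+w^2\abs{\ML}^2}.
\end{align}
With $c=\av{v_3^2}$ and $\gamma=-w/r$, Eq.~\eqref{eq:legode} is equivalent to $\partial_t\ML=\kappa c\,\ez\times\vec j$. Insert $\tilde{\vec s}$ into Eq.~\eqref{eq:scaled}, using $\av{\tilde{\vec s}}=\ML$. Equation~\eqref{eq:jdef} cancels the terms proportional to $v_3/\epsilon$ that contain no gradient, and the residual is
\begin{multline}
\vec R=\frac\delta\epsilon\str\ML+\delta\,\str(v_3\vec j)+\epsilon v_3\partial_t\vec j\\
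-\kappa\,(v_3^2-c)\,\ez\times\vec j .
\end{multline}
The first and third terms are odd in $\vec v$, and the fourth has zero mean. On the support of $\eta$, therefore,
\begin{align}
\label{eq:resid}
\abs{\av{\vec R}}\le C\delta,\qquad\av{\abs{\vec R}^2}^{1/2}\le C(1+\delta/\epsilon).
\end{align}

The deviation $\vec d=\vec s-\tilde{\vec s}$ vanishes at $t=0$, since $\kappa(0)=0$. It obeys
\begin{multline}
\label{eq:dev}
\partial_t\vec d+\frac\delta\epsilon\str\vec d-\frac\kappa\epsilon v_3\,\ez\times\vec d
+\frac r{\epsilon^2}\bigl(\vec d-\av{\vec d}\bigr)\\
+\frac w{\epsilon^2}\bigl[\vec M\times\vec d+\av{\vec d}\times\tilde{\vec s}\bigr]=-\vec R .
\end{multline}
Define
\begin{align}
E=\overline{\eta^2\av{\abs{\vec d}^2}},\qquad q^2=\av{\abs{\vec d-\av{\vec d}}^2}.
\end{align}
Multiply Eq.~\eqref{eq:dev} by $\eta^2\vec d$ and take both averages. The terms $\ez\times\vec d$ and $\vec M\times\vec d$ drop out, and collisions give $\epsilon^{-2}\,\overline{\eta^2rq^2}$. Three contributions remain.

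$(i)$ In the exchange term the leading part vanishes, because $\av{\vec d}\cdot(\av{\vec d}\times\ML)=0$. This leaves
\begin{align}
\av{\vec d\cdot(\av{\vec d}\times\tilde{\vec s})}=\epsilon\,\av{v_3\vec d}\cdot(\av{\vec d}\times\vec j).
\end{align}
Since $\av{v_3}=0$, one has $\abs{\av{v_3\vec d}}\le\sqrt c\,q$. The local contribution is thus at most $C\eta^2q\abs{\av{\vec d}}/\epsilon$.

$(ii)$ Splitting $\vec d$ into its mean and its fluctuation, Eq.~\eqref{eq:resid} gives
\begin{align}
\abs{\av{\vec d\cdot\vec R}}\le C\delta\abs{\av{\vec d}}+C(1+\delta/\epsilon)\,q .
\end{align}

$(iii)$ After integration by parts the streaming term is $-(\delta/\epsilon)\,\overline{\eta\av{\abs{\vec d}^2\str\eta}}$. It describes the exchange of atoms with the corona. The function $\str\eta$ is linear in $\vec v$ and has zero mean, so $\abs{\vec d}^2$ may be replaced by
\begin{align}
\abs{\vec d}^2-\abs{\av{\vec d}}^2=(\vec d-\av{\vec d})\cdot(\vec d+\av{\vec d}).
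\end{align}
The bound $\abs{\vec s}\le1$ implies $\abs{\vec d}\le2+\epsilon\abs{v_3}\abs{\vec j}$. By the Cauchy-Schwarz inequality the local contribution is at most $C\eta q\,\delta/\epsilon$. Nothing about the corona is used except $\abs{\vec s}\le1$.

Adding the three estimates,
\begin{multline}
\frac12\frac{dE}{dt}+\frac{\overline{\eta^2rq^2}}{\epsilon^2}
\le C\,\overline{\frac{\eta q}\epsilon\bigl(\eta\abs{\av{\vec d}}+\epsilon+\delta\bigr)}\\
+C\delta\,\overline{\eta^2\abs{\av{\vec d}}}.
\end{multline}
On the support of $\eta$ the rate $r$ has a positive minimum $r_0$. The inequality $XY\le r_0X^2+Y^2/4r_0$ with $X=\eta q/\epsilon$ then absorbs $q$ into the collision term. Together with $\abs{\av{\vec d}}^2\le\av{\abs{\vec d}^2}$ this gives
\begin{align}
\frac{dE}{dt}\le C\,(E+\epsilon^2+\delta^2),
\end{align}
and $E\le C(\epsilon^2+\delta^2)$ by Gr\"onwall's inequality. Finally, $\av{\vec d}=\vec M-\ML$ has modulus at most $2$, so that $\overline{\abs{\av{\vec d}}}\le\sqrt E+2(1-\overline{\eta^2})$. This proves Eq.~\eqref{eq:bound1}.

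\subsection{Arbitrary mean free path}
\label{sec:lin}

The constant in Eq.~\eqref{eq:bound1} grows with $\abs\gamma$, because the argument uses collisions to control the deviation. At small tipping angle and weak coupling the exchange field alone is sufficient, much as it is in spin self-rephasing \cite{deutsch}. The relaxation-time approximation can then be dropped as well.

Linearize Eq.~\eqref{eq:scaled} in $\psi=s_+/\theta$ and scale with $\nu_c=\abs{\Omega_c}$, so that $w=\sgn(a)\,n/n_c$:
\begin{align}
\label{eq:linear}
\partial_t\psi+\frac1\epsilon B\psi+\frac1{\epsilon^2}(iwQ+\Gamma)\psi=0,\qquad\psi(0)=1 .
\end{align}
Here $B=\delta\str-i\kappa v_3$ and $Q\psi=\psi-\av\psi$. The collision operator $\Gamma(\vec x)$ acts on velocities. I require only that it be Hermitian and nonnegative with $\Gamma1=0$, and that
\begin{align}
\label{eq:form}
\av{h^*\Gamma h}\le Cg
\end{align}
on the support of $\eta$ for polynomials $h(\vec v)$ of degree at most two with bounded coefficients. The parameter $g\ge0$ is the collision rate in units of $\abs{\Omega_c}$, so $g\sim1/\abs{\gamma_c}\propto\abs a$. With $\norm\psi^2=\overline{\av{\abs\psi^2}}$ and $\tilde b=\int_0^t\kappa^2dt'$, the signal $\sig=\overline{\av\psi}$ satisfies
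\begin{align}
\label{eq:bound2}
\bigl|\sig-\overline{e^{i\tilde bc/w}}\bigr|\le C(\epsilon+\delta+\sqrt g)+2\norm{1-\eta},
\end{align}
with $C$ independent of $g$.

To see this, take $\tilde\psi=\psi_0+\epsilon\psi_1+\epsilon^2\psi_2$ with
\begin{align}
\psi_0=\eta\,e^{i\tilde bc/w},\quad\psi_1=\frac iwB\psi_0,\quad\psi_2=\frac iwQB\psi_1 .
\end{align}
Insert it into Eq.~\eqref{eq:linear}, leaving out $\Gamma$ for the moment. The terms of order $1/\epsilon$ add up to $\av{B\psi_0}=0$. Those of order one give
\begin{align}
\partial_t\psi_0+\av{B\psi_1}=\partial_t\psi_0-\frac{i\kappa^2c}w\psi_0+O(\delta)=O(\delta).
\end{align}
The remainder $\epsilon(\partial_t\psi_1+B\psi_2)+\epsilon^2\partial_t\psi_2$ has norm $O(\epsilon)$.

For the deviation $d=\psi-\tilde\psi$, the operators $B$ and $iwQ$ are anti-Hermitian and conserve $\norm d$. With $h=\psi_1+\epsilon\psi_2$ one has $\Gamma\psi=\Gamma d+\epsilon\Gamma h$, and completing the square gives
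\begin{align}
\epsilon^{-2}\Re\av{d^*\Gamma\psi}\ge-\tfrac14\av{h^*\Gamma h}\ge-Cg .
\end{align}
Hence $\partial_t\norm d^2\le C(\epsilon+\delta)\norm d+Cg$. Initially $\norm d\le\norm{1-\eta}+C\epsilon\delta$, so
\begin{align}
\norm d\le\norm{1-\eta}+C(\epsilon+\delta+\sqrt g).
\end{align}
Since $\av{\tilde\psi}=\psi_0$, removing the factor $\eta$ from $\psi_0$ costs another $\norm{1-\eta}$, which proves Eq.~\eqref{eq:bound2}.

The three limits $\epsilon,\delta,g\to0$ can thus be taken in any order. The ratio of the mean free path to the cloud radius is of order $\epsilon\delta/g$, and it may tend to zero or to infinity without changing the result.

\section{Results}
\label{sec:res}

\subsection{Saturation at weak coupling}

Let $\abs\gamma\to\infty$ in Eq.~\eqref{eq:legode} at fixed $b/\Omega_c$. The real part of the rate is smaller than the imaginary part by a factor of order $1/\gamma$. Therefore $\abs{\ML}\to1$, and each volume element acquires the phase $b\cos\theta\,\av{v_3^2}/\Omega$. The coefficient $\av{v_3^2}/\Omega=P/(4\pi\hbar an^2)$ is the local spin stiffness and contains no scattering time. By dominated convergence, Eq.~\eqref{eq:lda} becomes
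\begin{align}
\label{eq:univ}
\sig=\Phi(-iu),\qquad\Phi(z)=\overline{e^{-z\xi}},
\end{align}
where
\begin{align}
u=\frac{P_c\,b\cos\theta}{4\pi\hbar an_c^2},\qquad\xi(\vec x)=\frac{P/n^2}{P_c/n_c^2}.
\end{align}
At small $\theta$ the same result follows from Eq.~\eqref{eq:bound2} for any collision operator.

In terms of $F_s(y)=-\Li_s(-e^{\beta\mu-y})$ with $y=\beta V$, one has $n\propto F_{3/2}$ and $P\propto F_{5/2}$, so that
\begin{align}
\label{eq:Phi}
\Phi(z)&=\frac2{\sqrt\pi\,F_3(0)}\int_0^\infty dy\,\sqrt y\,F_{3/2}(y)\,e^{-z\xi(y)},\\
\xi(y)&=\frac{F_{5/2}(y)\,F_{3/2}(0)^2}{F_{5/2}(0)\,F_{3/2}(y)^2}.
\end{align}
Since $6F_3(0)=(T_F/T)^3$, the function $\Phi$ depends on $T/T_F$ alone.

The signal \eqref{eq:univ} decays at every temperature. To show this, let $I_k$ be the $k$th moment of the kinetic energy $\varepsilon$, weighted with the density of states and $-\partial f/\partial\varepsilon$. Then $\chi\equiv\partial n/\partial\mu=I_0$, $n=\frac23I_1$, and $P=\frac4{15}I_2$. The inequality $I_1^2\le I_0I_2$ gives $n^2\le\frac53P\chi$, and hence
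\begin{align}
\frac{d\ln\xi}{dV}=\frac{2\chi}n-\frac nP\ge\frac\chi{3n}>0 .
\end{align}
Thus $\xi$ increases strictly from the center outward and has a probability density $p(\xi)$ on $\xi\ge1$. By the Riemann-Lebesgue lemma, $\Phi(-iu)\to0$ for large $\abs u$.

Let $u_*>0$ be the first point where $\abs{\Phi(-iu)}=1/e$, and let $\phi_*$ be the phase there. Both are finite functions of $T/T_F$. Convergence to Eq.~\eqref{eq:univ} is uniform on bounded intervals of $u$, so $\gamma_\app$ stays bounded while the microscopic $\gamma$ diverges. If $\abs\Phi$ crosses $1/e$ at $u_*$ rather than touching it, as it does in both cases evaluated below, Eqs.~\eqref{eq:legamp} and \eqref{eq:legphase} yield the limits
\begin{align}
\label{eq:gsat}
\gamma_\app&=-\sgn(a)\,\frac{\phi_*}{\abs{\cos\theta}},\\
\label{eq:dsat}
D_\app&=\frac{P_c\abs{\cos\theta}}{4\pi\hbar\abs an_c^2}\,
\frac{1+\phi_*^2\bigl[1+\frac12(1-e^{-2})\tan^2\theta\bigr]}{u_*}.
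\end{align}
These are the main results. The apparent Leggett-Rice parameter keeps the sign of the microscopic one but loses all dependence on $\abs a$. The apparent diffusivity grows only as $1/\abs a$. The saturation value doubles between small $\theta$ and $\theta=\pi/3$; an increase with $\theta$ was seen numerically in Ref.~\cite{enss}.

The interaction parameter $\lambda_0=-\hbar\gamma/2mD_0$ of Ref.~\cite{trotzky} remains linear in $a$. At small $\theta$ it is reduced from its central value by the factor
\begin{align}
\label{eq:lam}
\frac{\lambda_{0,\app}}{\lambda_{0,c}}=\frac{u_*\phi_*}{1+\phi_*^2}.
\end{align}

\subsection{Classical and degenerate limits}

In the classical gas $\xi=e^y$, and
\begin{align}
\label{eq:Phicl}
\Phi_{\rm cl}(z)=\frac2{\sqrt\pi}\int_1^\infty d\xi\,\frac{\sqrt{\ln\xi}}{\xi^2}\,e^{-z\xi}.
\end{align}
At $T=0$ one has $n\propto(1-V/\mu)^{3/2}$ and $\xi=(1-V/\mu)^{-1/2}$, so that
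\begin{align}
\label{eq:Phi0}
\Phi_0(z)&=\frac{32}\pi\int_1^\infty d\xi\,\frac{\sqrt{\xi^2-1}}{\xi^7}\,e^{-z\xi}\notag\\
&=\frac{32}\pi\bigl[\Ki_5(z)-\Ki_7(z)\bigr],
\end{align}
with the Bickley functions $\Ki_l(z)=\int_0^\infty dx\,e^{-z\cosh x}/\cosh^lx$.

Rotating the contour into the upper half plane removes the oscillations and allows both integrals to be evaluated by hand. For $\Phi_{\rm cl}$ I use $\xi=1+ix$ and the trapezoidal rule in $\ln x$ with step $\ln2$, which reproduces $\Phi(0)=1$ to $10^{-4}$. For $\Phi_0$ I use $\xi=1+x/(5-iu)$ and Gauss-Laguerre quadrature with weight $\sqrt x\,e^{-x}$. At $u=8$ the three- and four-point rules agree to $5\times10^{-4}$ and give modulus $0.371$ and phase $9.40$. The resulting constants are
\begin{align}
\label{eq:numbers}
T\gg T_F:&\quad u_*\approx0.87,\quad\phi_*\approx1.89,\\
T=0:&\quad u_*\approx8.1,\quad\ \,\phi_*\approx9.5 .
\end{align}
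The ratio \eqref{eq:lam} is $0.36$ in the first case and $0.84$ in the second.

\begin{table}[t]
\caption{\label{tab:cl}Weak-coupling echo $\sig=\Phi_{\rm cl}(-iu)$ of the classical gas, from Eq.~\eqref{eq:Phicl}. The last row is $\abs{\gamma_\app\cos\theta}$ read at the respective contrast.}
\begin{ruledtabular}
\begin{tabular}{lccccc}
$u$ & 0.1 & 0.2 & 0.4 & 0.866 & 2\\
$\abs\sig$ & 0.795 & 0.684 & 0.543 & 0.368 & 0.195\\
$\phi$ & 0.445 & 0.708 & 1.123 & 1.892 & 3.407\\
$-\phi/\ln\abs\sig$ & 1.94 & 1.86 & 1.84 & 1.89 & 2.09
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{tab:cl} shows why this dephasing is easily mistaken for diffusion. As the contrast falls from $0.8$ to $0.2$, the ratio $-\phi/\ln\abs\sig$ stays within about $10\%$ of $1.9$. A plot of $\phi$ against $\ln\abs\sig$ is then nearly a straight line, which is the usual signature of Eq.~\eqref{eq:legphase}, although no volume element has lost any polarization.

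In the classical gas the same function describes every coupling. Both $\Omega$ and $1/\tau$ are proportional to $n$, so $\gamma$ is uniform and $D_0=D_{0,c}\,e^{\beta V}$. For small $\theta$, Eq.~\eqref{eq:lda} gives
\begin{align}
\label{eq:allcoupling}
\sig=\Phi_{\rm cl}\Bigl(\frac{D_{0,c}\,b}{1-i\gamma}\Bigr),
\end{align}
which replaces Eq.~\eqref{eq:hom} in a trap. At unitarity $\gamma=0$ \cite{trotzky}, Eq.~\eqref{eq:legode} is linear, and Eq.~\eqref{eq:allcoupling} holds for all $\theta$.

For real $z>0$, the inequality $e^y\ge1+y$ implies
\begin{align}
\Phi_{\rm cl}(z)\le e^{-z}(1+z)^{-3/2}.
\end{align}
The right-hand side is below $1/e$ at $z=0.45$, which proves $D_\app>2.2\,D_{0,c}$ at unitarity. Quadrature locates the crossing at $z=0.279$, where $z\Phi_{\rm cl}'/\Phi_{\rm cl}=-0.69$. For $\abs\gamma\ll1$ and small $\theta$, therefore,
\begin{align}
\label{eq:factor}
D_\app\approx3.6\,D_{0,c},\qquad\gamma_\app\approx0.69\,\gamma .
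\end{align}
Transverse diffusion in a hot cloud thus carries a trap factor comparable to the factor of about $5$ found for longitudinal diffusion \cite{review}. Equation~\eqref{eq:lda} also shows when there is no such factor. At unitarity and $T=0$, scale invariance makes $D_0$ and $\gamma$ independent of the density, and the homogeneous solution is recovered.

\subsection{Extent of the plateau}

At weak coupling the conditions $\epsilon,\delta\ll1$ read
\begin{align}
\label{eq:window}
\abs{\Omega_c}\gg(\alpha v_c)^{1/2},\qquad\abs{\Omega_c}\gg\frac{\omega_{\max}^3}{\alpha v_c}.
\end{align}
They must eventually fail if $a\to0$ in a given apparatus. In that limit, compare Eq.~\eqref{eq:kin} with the same equation for $\Omega=1/\tau=0$. The free evolution conserves lengths and $\abs{\vec s}\le1$, so integration along the orbits gives
\begin{align}
\abs{\sig-\sig_{\rm free}}\le\frac{(\max\abs\Omega+2\max\tau^{-1})\,t_e}{\sin\theta}=O(a).
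\end{align}
The ideal-gas signal $\sig_{\rm free}$ \cite{xu2015,koller} is real, because the accumulated phase is odd under $(\vec x,\vec v)\to(-\vec x,-\vec v)$ while $f$ is even. Provided that $\sig_{\rm free}$ falls below $1/e$, the phase at the first crossing is $O(a)$, and so is $\gamma_\app$. The saturation is therefore a plateau: as the coupling is reduced, $\gamma_\app$ stays at the value \eqref{eq:gsat} within the window \eqref{eq:window} and finally returns to zero.

\subsection{Recovering the homogeneous coefficients}

For the classical gas, $D_{0,c}$ and $\gamma$ can be fitted directly with Eq.~\eqref{eq:allcoupling}. In general one can use the fact that the local coefficients depend on position only through $\mu-V$, as is done to extract equations of state from trapped clouds \cite{ho}. Let $G(\mu)=n\Mp/\sin\theta$ be the echo of a homogeneous gas with chemical potential $\mu$. With $\bar\omega^3=\omega_1\omega_2\omega_3$, Eq.~\eqref{eq:lda} reads
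\begin{align}
N\sig=\Bigl(\frac{2\pi}{m\bar\omega^2}\Bigr)^{3/2}\frac2{\sqrt\pi}\int_0^\infty dV\sqrt V\,G(\mu-V).
\end{align}
This is a fractional integral of order $3/2$. A further integral of order $1/2$ and two derivatives undo it:
\begin{align}
\label{eq:abel}
G(\mu)=\Bigl(\frac{m\bar\omega^2}{2\pi}\Bigr)^{3/2}\frac{\partial^2}{\partial\mu^2}
\int_0^\infty\frac{dV}{\sqrt{\pi V}}\,[N\sig](\mu-V).
\end{align}
In the large-cloud limit, the echo measured as a function of atom number at fixed $T$, $a$, $\theta$, and $b$ therefore determines the homogeneous echo. Equations~\eqref{eq:legamp} and \eqref{eq:legphase} applied to $G$ then return the microscopic $D_0$ and $\gamma$.

\section{Conclusion}
\label{sec:con}

The spin echo of a large trapped Fermi gas is the average of local Leggett solutions, with errors bounded by Eqs.~\eqref{eq:bound1} and \eqref{eq:bound2}. Locality of the dynamics does not imply that the fitted coefficients are the local ones. At weak coupling the spread of the spin stiffness across the cloud destroys the echo before collisions can act, and the apparent Leggett-Rice parameter saturates at the value \eqref{eq:gsat} however large the cloud is. This makes the saturation found numerically in Ref.~\cite{enss} a universal property of harmonic confinement, and it corrects the criterion given there for recovering homogeneous values.

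The derivation applies to the kinetic equations \eqref{eq:kin} and \eqref{eq:linear}, which neglect heating and changes of the density profile. At finite tipping angle the large-cloud limit is taken before the weak-coupling limit; at small angle the order is immaterial. The bounds establish convergence but do not give a rate that includes the corona. The numbers in Eqs.~\eqref{eq:numbers}--\eqref{eq:factor} refer to contrast $1/e$, and other fitting windows follow from the same function $\Phi$.

For the parameters of Refs.~\cite{trotzky,enss} at $1/k_Fa=-2$, one has $\abs{\Omega_c}\approx43\,{\rm ms}^{-1}$ and $v_c\approx11\,\mu{\rm m}/{\rm ms}$, which gives $\epsilon\approx0.2$ and $\delta\approx0.5$. That experiment lies at the edge of the window \eqref{eq:window}, where the finite-size effects computed in Ref.~\cite{enss} also contribute, and I do not claim a quantitative fit to it. The present mechanism can be isolated in a weaker trap, where it predicts that echoes taken at different $a$, $\alpha$, and $\theta$ collapse onto the single curve $\Phi(-iu)$. It is absent in a uniform box, such as the one recently used to measure spin diffusion in the unitary gas \cite{zhang}.

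\begin{thebibliography}{99}
\bibitem{leggett} A.~J. Leggett and M.~J. Rice, Phys. Rev. Lett. \textbf{20}, 586 (1968); A.~J. Leggett, J. Phys. C \textbf{3}, 448 (1970).
\bibitem{trotzky} S.~Trotzky \emph{et al.}, Phys. Rev. Lett. \textbf{114}, 015301 (2015).
\bibitem{luciuk} C.~Luciuk \emph{et al.}, Phys. Rev. Lett. \textbf{118}, 130405 (2017).
\bibitem{jeon} J.~W. Jeon and W.~J. Mullin, Phys. Rev. Lett. \textbf{62}, 2691 (1989); T.~Enss, Phys. Rev. A \textbf{88}, 033630 (2013).
\bibitem{enss} T.~Enss, Phys. Rev. A \textbf{91}, 023614 (2015).
\bibitem{review} T.~Enss and J.~H. Thywissen, Annu. Rev. Condens. Matter Phys. \textbf{10}, 85 (2019).
\bibitem{buu} O.~Buu \emph{et al.}, Phys. Rev. B \textbf{65}, 134512 (2002).
\bibitem{ragan} R.~J. Ragan \emph{et al.}, \emph{Leggett-Rice systems in harmonic traps}, arXiv:cond-mat/0502211.
\bibitem{xu2015} J.~Xu, Q.~Gu, and E.~J. Mueller, Phys. Rev. A \textbf{91}, 043613 (2015).
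\bibitem{koller} A.~P. Koller, J.~Mundinger, M.~L. Wall, and A.~M. Rey, Phys. Rev. A \textbf{92}, 033608 (2015).
\bibitem{xu2016} J.~Xu and Q.~Gu, \emph{Crossover from collisionless to collisional spin dynamics of polarized fermions}, arXiv:1607.02764.
\bibitem{bruun} G.~M. Bruun and C.~J. Pethick, Phys. Rev. Lett. \textbf{107}, 255302 (2011).
\bibitem{schaefer} T.~Sch\"afer, \emph{A generalized theory of diffusion based on kinetic theory}, arXiv:1608.05083.
\bibitem{silin} V.~P. Silin, Sov. Phys. JETP \textbf{6}, 945 (1958).
\bibitem{bardos} C.~Bardos, R.~Santos, and R.~Sentis, Trans. Am. Math. Soc. \textbf{284}, 617 (1984).
\bibitem{possanner} S.~Possanner and C.~Negulescu, Kinet. Relat. Models \textbf{4}, 1159 (2011).
\bibitem{deutsch} C.~Deutsch \emph{et al.}, Phys. Rev. Lett. \textbf{105}, 020401 (2010).
\bibitem{ho} T.-L. Ho and Q.~Zhou, Nat. Phys. \textbf{6}, 131 (2010).
\bibitem{zhang} D.~Zhang, J.~Lang, and J.~E. Thomas, \emph{Revealing the spin hydrodynamics of a spin-imbalanced unitary Fermi gas}, arXiv:2607.29647.
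\end{thebibliography}

\end{document}
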